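\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{lmodern}
\PassOptionsToPackage{hyphens}{url}\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\OO}{{\mathbb O}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\SO}{{\mathrm{SO}}}
\newcommand{\Sp}{{\mathrm{Sp}}}
\newcommand{\Un}{{\mathrm{U}}}
\newcommand{\SU}{{\mathrm{SU}}}

\numberwithin{equation}{section}

\begin{document}

\title[Almost quaternionic CROSSes]{Almost quaternionic compact rank one \\ symmetric spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

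\begin{abstract}
We give a short proof of the theorem of Goertsches, Konstantis, Loiudice and Solomadin that no CROSS apart from $\HH P^n$ and $\CC P^2$ is almost quaternionic.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the following result of Goertsches--Konstantis--Loiudice--Solomadin \cite[Theorem 1.1]{GKLS}, which answers a question of Moroianu \cite{Moroianu} about complex projective spaces.

\begin{theorem}\label{thm:main}
A compact rank one symmetric space different from $\HH P^n$ and $\CC P^2$ carries no almost quaternionic structure.
\end{theorem}

Here $S^4$ counts as $\HH P^1$, and no invariance or integrability is required of the structure. Invariant structures were studied earlier by Moroianu--Pilca--Semmelmann \cite{MPS}. Two cases of the theorem predate \cite{GKLS}: the spheres, see \cite{Moroianu}, and the spaces $\CC P^{4k}$, which violate the spin condition of Marchiafava--Romani \cite{MR}.

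The difficult case is that of $M=\CC P^N$ with $N\equiv 2 \bmod 4$. It is treated in \cite[Section 6]{GKLS} by writing $TM\otimes\CC\cong E\otimes F$ with $F$ of rank $2$, which is a global form of Salamon's $E$-$H$-formalism \cite{Salamon}, and applying the ring homomorphism $\varepsilon\colon K(\CC P^N)\to\ZZ/2^{N+1}$ that sends the Hopf bundle $H$ to $-1$. We take over both the decomposition and the map $\varepsilon$ from there. Most of the work in that section goes into showing that $\varepsilon(F)=0$: one finds the parity of $c_2(F)$ using Steenrod squares, approximates the Chern roots of $F$ $2$-adically, and controls denominators in the Chern character so as to split $F$ modulo $2^{N+1}$.

Our observation is that all of this can be skipped. The map $\varepsilon$ is invariant under complex conjugation, while $F\cong\overline F\otimes H$. Therefore
\[
\varepsilon(F)=-\varepsilon(F),
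\]
and this weaker statement already excludes all even $N>2$ at once, see Section \ref{sec:cpn}. That a rank $2$ bundle is self-conjugate up to its determinant is classical; for its use in K-theory see Atiyah--Rees \cite{AR} and \v{C}adek--Crabb--Van\v{z}ura \cite{CCV}.

For the spheres and the Cayley plane we compare $TM$ with a complex vector bundle, as is done in \cite{GKLS}. We need neither the twistor space nor any Pontryagin classes: in Sections \ref{sec:spheres} and \ref{sec:cayley} both cases follow from the divisibility argument familiar from almost complex structures on spheres, cf.\ \cite{KP}. Section \ref{sec:remark}, which is not part of the proof, notes that only the homotopy type of $M$ matters.

\section{Preliminaries}

\subsection{Almost quaternionic structures}

A manifold $M$ of dimension $4n$ is \emph{almost quaternionic} if it comes with a subbundle of $\End(TM)$ that has local frames $I,J,K$ with $I^2=J^2=-1$ and $IJ=-JI=K$. Consider the real representation
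\[
\rho(A,B)v=AvB^{-1}
\]
of $\Sp(n)\times\Sp(1)$ on $\HH^n$. Its kernel is $\{\pm(1,1)\}$, and its image is denoted by $\Sp(n)\Sp(1)\subset\SO(4n)$. All we use about an almost quaternionic manifold is the standard fact that the choice of a compatible metric reduces the structure group of $TM$ to $\Sp(n)\Sp(1)$, see e.g.\ \cite[Remark 1.4 and Lemma 1.5]{CCV}.

We let scalars act on $\HH^n$ from the right. Restricting them to $\CC$ gives $\HH^n=\CC^{2n}$, $\Sp(n)\subset\Un(2n)$ and $\Sp(1)=\SU(2)$. The standard representation of $\SU(2)$ is isomorphic to its conjugate, and hence to its dual, because
\begin{equation}\label{eq:su2}
\overline B=\Omega B\Omega^{-1}\quad\text{for all } B\in\SU(2),\qquad \Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:rep}
The representation $\rho$ is isomorphic to $\Hom_\HH(\HH,\HH^n)$, with the action $\varphi\mapsto A\varphi B^{-1}$. Its complexification is $\CC^{2n}\otimes\CC^2$, with the action $A\otimes B$.
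\end{lemma}

\begin{proof}
The first isomorphism is $\varphi\mapsto\varphi(1)$. The $\HH$-linear maps are the fixed points of the antilinear involution of $\Hom_\CC(\CC^2,\CC^{2n})$ given by conjugating with right multiplication by $j$. Thus the complexification is $\Hom_\CC(\CC^2,\CC^{2n})$, which is $\CC^{2n}\otimes\CC^2$ by \eqref{eq:su2}.
\end{proof}

\subsection{K-theory and Chern classes}

We need two textbook consequences of Bott periodicity, see \cite[Theorem 7.2]{Adams} and \cite[Chapter 24, \S 4]{May} respectively. Let $H$ be the dual of the tautological line bundle over $\CC P^N$.

\begin{lemma}\label{lem:K}
There is a ring isomorphism $K(\CC P^N)\cong\ZZ[H]/\bigl((H-1)^{N+1}\bigr)$.
\end{lemma}

\begin{lemma}\label{lem:bott}
For every complex vector bundle $E\to S^{2k}$, the class $c_k(E)\in H^{2k}(S^{2k};\ZZ)$ is divisible by $(k-1)!$.
\end{lemma}

\section{Bundle decompositions and characteristic classes}\label{sec:bundles}

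Let $M$ be almost quaternionic of dimension $4n$. Over a good open cover of $M$, lift the $\Sp(n)\Sp(1)$-valued transition functions of $TM$ to maps $(A_{ab},B_{ab})$ with values in $\Sp(n)\times\Sp(1)$. Then
\begin{equation}\label{eq:cocycle}
A_{ab}A_{bc}=s_{abc}A_{ac},\qquad B_{ab}B_{bc}=s_{abc}B_{ac}
\end{equation}
for a \v{C}ech cocycle $s_{abc}=\pm1$. Its class $\omega\in H^2(M;\ZZ/2)$ is known as the Marchiafava--Romani class. By changing the signs of the lifts we can replace $s$ by any other cocycle representing $\omega$.

\begin{proposition}\label{prop:untwisted}
Suppose that $\omega=0$.
\begin{enumerate}[(a)]
\item The manifold $M$ is spin.
\item If in addition $H^4(M;\ZZ)=0$, then $TM$ has the same Euler and Stiefel--Whitney classes as some complex vector bundle $E\to M$ of rank $2n$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $s=1$. The structure group of $TM$ then lifts to the simply connected group $\Sp(n)\times\Sp(1)$, which proves (a).

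The cocycles $A_{ab}$ and $B_{ab}$ define quaternionic vector bundles $E$ and $F$ with fibers $\HH^n$ and $\HH$, and $TM\cong\Hom_\HH(F,E)$ by Lemma \ref{lem:rep}. Let $q\colon S\to M$ be the unit sphere bundle of $F$. Evaluating homomorphisms at the points of $S$ gives an isomorphism $q^*TM\cong q^*E$ of oriented real vector bundles. The Euler class of $F$ lies in $H^4(M;\ZZ)$. If this group vanishes, the Gysin sequence shows that $q^*$ is injective with coefficients in $\ZZ$ and in $\ZZ/2$, and (b) follows.
\end{proof}

If $\omega\neq0$, we cancel the signs in \eqref{eq:cocycle} against those arising from local square roots of a line bundle; compare \cite[Proposition 3.7]{GKLS}.

\begin{proposition}\label{prop:twisted}
Let $L\to M$ be a complex line bundle with $c_1(L)\equiv\omega \bmod 2$. Then there are complex vector bundles $E$ and $F$ over $M$ with
\[
TM\otimes\CC\cong E\otimes F\qquad\text{and}\qquad F\cong\overline F\otimes L.
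\]
\end{proposition}

\begin{proof}
Write the transition functions of $L$ as $t_{ab}^2$, where $t_{ab}=\exp(\pi i f_{ab})$ for real functions $f_{ab}$. The integers $f_{ab}+f_{bc}-f_{ac}$ represent $c_1(L)$, so the signs $t_{ab}t_{bc}t_{ac}^{-1}$ represent $\omega$, and we may assume that they equal $s_{abc}$. By \eqref{eq:cocycle},
\[
t_{ab}^{-1}A_{ab}\in\Un(2n)\qquad\text{and}\qquad t_{ab}B_{ab}\in\Un(2)
\]
are then cocycles. Let $E$ and $F$ be the bundles they define. The product $E\otimes F$ has transition functions $A_{ab}\otimes B_{ab}$, so it is $TM\otimes\CC$ by Lemma \ref{lem:rep}. By \eqref{eq:su2}, the transition functions of $\overline F\otimes L$ are
\[
t_{ab}^{-1}\,\overline{B_{ab}}\;t_{ab}^2=\Omega\,(t_{ab}B_{ab})\,\Omega^{-1},
\]
so this bundle is isomorphic to $F$.
\end{proof}

The spaces to be excluded for Theorem \ref{thm:main} are $\RR P^{4n}$, the Cayley plane $\OO P^2$, and $S^{4n}$ and $\CC P^{2n}$ for $n\geq2$. Since $\Sp(n)\Sp(1)\subset\SO(4n)$, orientability disposes of $\RR P^{4n}$. In each of the next three sections we assume that $M$ is almost quaternionic and reach a contradiction.

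\section{Spheres}\label{sec:spheres}

Let $M=S^{4n}$ with $n\geq2$. There is no cohomology in degrees $2$ and $4$, so Proposition \ref{prop:untwisted}(b) provides a complex vector bundle $E$ with $c_{2n}(E)[M]=\chi(M)=2$. But by Lemma \ref{lem:bott} this number is a multiple of $(2n-1)!\geq6$.

\section{The Cayley plane}\label{sec:cayley}

Let $M=\OO P^2$. Its cohomology ring is $\ZZ[u]/(u^3)$, where $u$ has degree $8$ and restricts to a generator on $\OO P^1=S^8$. As $\Sq^8u=u^2\neq0$ modulo $2$, the Wu class $v_8$ is nonzero. There is no cohomology in degrees $1,\dots,7$, so Wu's formula $w=\Sq v$ \cite[Theorem 11.14]{MS} gives $w_8(M)=v_8\neq0$. For the bundle $E$ of Proposition \ref{prop:untwisted}(b), the class $c_4(E)$ is therefore an odd multiple of $u$. But by Lemma \ref{lem:bott} its restriction to $S^8$ is divisible by $3!=6$.

\section{Complex projective spaces}\label{sec:cpn}

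Let $M=\CC P^{2n}$ with $n\geq2$. The complex tangent bundle of $M$ has class $(2n+1)H-1$ in $K(M)$, see \cite[proof of Theorem 14.10]{MS}. Its first Chern class is odd, so $M$ is not spin. By Proposition \ref{prop:untwisted}(a), $\omega$ is the nonzero element of $H^2(M;\ZZ/2)=\ZZ/2$, and Proposition \ref{prop:twisted} applies with $L=H$. In $K(M)$ it reads
\begin{equation}\label{eq:two}
E\cdot F=(2n+1)(H+\overline H)-2,\qquad F=\overline F\cdot H.
\end{equation}
By Lemma \ref{lem:K} there is a ring homomorphism
\[
\varepsilon\colon K(M)\longrightarrow\ZZ/2^{2n+1},\qquad H\mapsto-1.
\]
It also sends $\overline H=H^{-1}$ to $-1$. Since conjugation is a ring automorphism and $H$ generates $K(M)$, it follows that $\varepsilon(\overline x)=\varepsilon(x)$ for all $x\in K(M)$. Thus $\varepsilon$ turns \eqref{eq:two} into
\[
\varepsilon(E)\,\varepsilon(F)=-4(n+1),\qquad 2\,\varepsilon(F)=0.
\]
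Hence $2^{2n+1}$ divides $8(n+1)$, that is,
\[
4^{n-1}\mid n+1.
\]
This is impossible, because $4^{n-1}>n+1$ for $n\geq2$. The proof of Theorem \ref{thm:main} is complete. \qed

\section{A remark: Homotopy invariance}\label{sec:remark}

The same arguments exclude every closed smooth manifold $M$ that is homotopy equivalent to one of the spaces in Theorem \ref{thm:main}. Indeed, orientability is a homotopy invariant of closed manifolds, and Sections \ref{sec:spheres} and \ref{sec:cayley} use only the homotopy type of $M$.

Now let $f\colon\CC P^{2n}\to M$ be a homotopy equivalence. Section \ref{sec:bundles} applies to any vector bundle with structure group $\Sp(n)\Sp(1)$, so it suffices to see that $T=f^*TM$ and $T_0=T\CC P^{2n}$ satisfy $w_2(T)=w_2(T_0)$ and $\varepsilon(T\otimes\CC)=\varepsilon(T_0\otimes\CC)$. The first equality follows from Wu's formula. For the second, let $p\colon\RR P^{4n+1}\to\CC P^{2n}$ be the natural projection and put $\lambda=p^*H$. By \cite[Theorem 7.3]{Adams},
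\[
K(\RR P^{4n+1})=\ZZ[\lambda]/\bigl(\lambda^2-1,\;2^{2n}(\lambda-1)\bigr),
\]
so $\varepsilon$ factors through $p^*$. The bundles $T$ and $T_0$ are stably fiber homotopy equivalent \cite[Theorem 3.6]{Atiyah}, and over a real projective space this relation implies stable isomorphism \cite[Example 6.3]{AdamsJ}. Hence $p^*T$ and $p^*T_0$ are stably isomorphic, which gives the second equality.

\end{document}
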